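\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}
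\title[GWP for the quintic NLS without a priori bounds]{Global well-posedness for the periodic quintic nonlinear Schr\"odinger equation without an a priori bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing quintic nonlinear Schr\"odinger equation on an arbitrary rectangular torus $\T^2$. Yu and Yue showed that a solution is global provided that its critical $H^{1/2}$ norm stays bounded. We remove this hypothesis for all data in $H^s(\T^2)$ with $s>\frac23$, and for an explicit residual set of data in $H^{1/2}(\T^2)$. Both results come from a lower bound for the lifespan of large data at the critical regularity.

\vspace{0.1cm}
\noindent\textbf{Keywords}: NLS, torus, global well-posedness, infinite energy

\noindent\textit{Mathematics Subject Classification (2020):} 35Q55, 35R01, 37L50
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
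\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
(i\partial_t+\Delta)u=F(u):=|u|^4u, & t\in\R,\ x\in\T^2,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $\T^2=\R^2/(\lambda_1\Z\times\lambda_2\Z)$. The periods $\lambda_1,\lambda_2>0$ are arbitrary.

\subsection{Setup of NLS}
The flow of \eqref{NLS} preserves the mass $\int|u|^2$ and the energy $\int\frac12|\nabla u|^2+\frac16|u|^6$. On $\R^2$ the equation is invariant under $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$, so the critical Sobolev exponent is $\frac12$. The problem is locally well-posed in $H^s(\T^2)$ for $s\ge\frac12$, and the conservation laws make the solutions global for $s\ge1$. For $\frac12\le s<1$ the energy may be infinite and the mass is supercritical. One expects that all solutions are nevertheless global.

\subsection{History and related works}

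\subsubsection{Results in $\R^d$}
Kenig and Merle \cite{KM} proved that solutions of the defocusing cubic equation on $\R^3$ which are bounded in $\dot H^{1/2}$ are global and scatter. Yu \cite{Yu} obtained the same statement for the quintic equation on $\R^2$.

Results with no such assumption usually rest on the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT1,CKSTT2}. For the quintic equation on $\R^2$, Colliander, Grillakis and Tzirakis \cite{CGT} reached $s>\frac45$, and Dodson \cite{D1} reached $s>\frac12$ for radial data by means of long-time Strichartz estimates. Su and Zhao \cite{SZ} recently treated all $s>\frac12$ for the cubic equation on $\R^3$, without symmetry. They pair the mass of the high frequencies with the energy of the low frequencies, and then induct on the frequency. Wang \cite{W} proved the corresponding result on $\R^2$, which gives $s>\frac12$ for the quintic equation. These arguments use that a fast wave passes the slow part of the solution only once, which is false on a torus.

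\subsubsection{Results in $\T^d$}
The periodic theory is built on the Strichartz estimates of Bourgain \cite{B}, Bourgain--Demeter \cite{BD} and Killip--Visan \cite{KV}, and on the function spaces of Herr, Tataru and Tzvetkov \cite{HTT}. Large data are well understood in the energy-critical case \cite{IP,Kw}. For mass-critical equations on tori there is an extensive theory below the energy space; see \cite{DPST,Sc,HK}, and \cite{D2}, where long-time Strichartz estimates are adapted to the circle.

For \eqref{NLS}, Yu and Yue \cite{YY} proved the following conditional theorem. If $u$ is a solution with maximal lifespan $I$ and
\begin{equation}\label{eq apriori}
\sup_{t\in I\cap[-T,T]}\norm{u(t)}_{H^{1/2}(\T^2)}<\infty\qquad\text{for every }T>0,
\end{equation}
then $I=\R$. Song and Zhang \cite{SoZ} proved an analogue for the cubic equation on $\T^3$. We know of no earlier result that gives global well-posedness of \eqref{NLS} for all data in some $H^s(\T^2)$, $s<1$, without an assumption such as \eqref{eq apriori}.

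\subsection{Main results}

\begin{thm}[Global well-posedness of \eqref{NLS}]\label{thm Main}
Let $\frac23<s<1$. Then \eqref{NLS} is globally well-posed in $H^s(\T^2)$. For every $\ee>0$ and $t\in\R$,
\[
\norm{u(t)}_{H^s}\le C\jb{t}^{\frac{3s(1-s)}{6s-4}+\ee},\qquad
\norm{u(t)}_{H^{1/2}}\le C\jb{t}^{\frac{3(1-s)}{12s-8}+\ee},
\]
where $C$ depends only on $s$, $\ee$, $\norm{u_0}_{H^s}$ and the torus.
\end{thm}

The method also applies at the critical regularity. For $f\in H^{1/2}(\T^2)$ and dyadic $N$, put
\[
\KK_N(f)=\sum_\xi\min(|\xi|^2,N|\xi|)\,|\hat f(\xi)|^2,\qquad
E_N(f)=\KK_N(f)+\norm{P_{\le N}f}_{L^6}^6 .
\]
Every $f\in H^{1/2}$ satisfies $\KK_N(f)=o(N)$.

\begin{thm}[Critical data]\label{thm Critical}
Let $u_0\in H^{1/2}(\T^2)$, and suppose that $\liminf_{N\to\infty}N^{-\theta}\KK_N(u_0)<\infty$ for some $\theta<\frac23$. Then the solution of \eqref{NLS} is global and satisfies \eqref{eq apriori}.
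\end{thm}

The hypothesis involves only the datum, and only along a sequence of scales. It holds, for example, if $\liminf_{M\to\infty}M^{\gamma}\norm{P_{>M}u_0}_{H^{1/2}}<\infty$ for some $\gamma>\frac14$; take $N\sim M^{1+2\gamma}$. For fixed $\theta>0$, the data with $\liminf N^{-\theta}\KK_N(u_0)=0$ form a dense $G_\delta$ subset of $H^{1/2}$. Hence Theorem \ref{thm Critical} covers large data that lie in no $H^s$ with $s>\frac12$.

Both theorems follow from the next one.

\begin{thm}[Lifespan of critical data]\label{thm Life}
There is a constant $C$, depending only on the torus, with the following property. Let $0<\ee<\frac13$, let $N\ge N_0(\ee)$ be dyadic and let $1\le E\le N^{1-\ee}$. If $u_0\in H^{1/2}(\T^2)$ and $E_N(u_0)\le E$, then the solution of \eqref{NLS} exists and satisfies $E_N(u(t))\le CE$ for
\[
|t|\le T:=\frac{N^{2-\ee}}{E\,\max(E,N^{2/3})^2}.
\]
\end{thm}

In the remaining subcritical range we can exclude blow-up at the self-similar rate, which would correspond to the exponent $\frac12(s-\frac12)$ below.

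\begin{cor}\label{cor Rate}
Let $\frac12<s\le\frac23$ and $\ee>0$. If an $H^{1/2}$ solution of \eqref{NLS} has a finite maximal time $T^*$, then $\norm{u(t)}_{H^s}\gtrsim(T^*-t)^{-(s-\frac12)+\ee}$ for $t$ close to $T^*$.
\end{cor}

\begin{rmk}
We do not prove global existence for every datum in $H^{1/2}$, nor for every datum in $H^s$ with $\frac12<s\le\frac23$. For such data the criterion \eqref{eq apriori} is not superseded by our results. From \cite{YY} we use only the local theory.
\end{rmk}

\subsection{Outline of the proof}
Suppose that $E_N(u(t))\le E$, and let $\Lambda$ be slightly larger than $\max(E,N^{2/3})$. The size of the potential $|u|^4$ suggests a time step $E^{-2}$. We work instead with steps of length $\Lambda^{-1}$.

\subsubsection*{\bf Step 1} Linear estimates. We prove
\begin{itemize}
\item[$-$] a bilinear estimate of Euclidean strength up to time $N^{-2/3}$ (Lemma \ref{lem Bilinear});
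\item[$-$] a weighted $L^2$ estimate for fast waves against a slowly transported density (Lemmas \ref{lem Crossing} and \ref{lem Weighted}).
\end{itemize}

\subsubsection*{\bf Step 2} Control of the solution for time $\Lambda^{-1}$. This uses
\begin{itemize}
\item[$-$] the local conservation law for the low frequency energy (Lemma \ref{lem Density});
\item[$-$] an induction on frequency (Proposition \ref{prop Local}).
\end{itemize}
Both ideas are adapted from \cite{SZ,W}. A wave of frequency $N$ winds $N/\Lambda$ times around the torus in one step, and counting the windings separately would lose this factor. Proposition \ref{prop Gain} shows that, because of transverse dispersion, all the windings together cost essentially no more than one. It uses a decomposition into strips as in \cite{HTT}.

\subsubsection*{\bf Step 3} Almost conservation. We add a correction term to the energy and exploit the near orthogonality of resonant frequencies, in the spirit of \cite{CKSTT2}. The corrected energy changes by at most about $E^2\Lambda/N^2$ in each step (Proposition \ref{prop Increment}). The $\Lambda T$ steps then cost less than $E$.

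\subsection{Organization of the paper}
Section \ref{sec Prelim} fixes notation and lists the results that we quote. Sections \ref{sec Linear}, \ref{sec Local} and \ref{sec Energy} carry out the three steps. The main results are deduced in Section \ref{sec Proof}.

\section{Preliminaries}\label{sec Prelim}

\subsection{Notations}
The torus carries its normalized measure, and $\Gamma$ is the dual lattice. The \emph{spectrum} of a function is the support of its Fourier transform, in $x$ unless stated otherwise. Functions on $\T^2$ are viewed as periodic functions on $\R^2$, and spatial convolutions are taken over $\R^2$.

The letters $B,K,L,M,N,\Lambda$ denote dyadic numbers $\ge1$. Fix a smooth radial $\psi$ with $0\le\psi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le K}=\psi(D/K)$, with $P_{\le r}=0$ for $r<1$, and let $P_K=P_{\le K}-P_{\le K/2}$ and $P_{>K}=1-P_{\le K}$. We abbreviate $u_K=P_Ku$, and similarly $u_{\le K}$ and $u_{>K}$. For $\Sigma\subset\R^2$, $P_\Sigma$ is the sharp Fourier projection. An \emph{average of translates} of $f$ is a convolution of $f$ with a time-independent measure of total variation $O(1)$. The symbol $\tilde f$ stands for $f$ or $\bar f$.

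Implicit constants may depend on the torus and on the small parameters $\ee,\delta,\alpha$. We write $a\la b$ if $a\le C_\eta N^\eta b$ for every $\eta>0$.

Fix a smooth $\omega$ on $\R^2$ with $\omega\sim\jb{x}^{-10}$, $|\nabla\omega|\lesssim\omega$ and spectrum in $|\xi|\le10^{-3}$. For instance, convolve $\jb{x}^{-10}$ with $|\varphi|^2$ for a Schwartz function $\varphi$ of small spectrum. In the same way fix $\vartheta\sim\jb{t}^{-10}$ on $\R$ with spectrum in $[-\frac12,\frac12]$. Put $\omega_M=M^2\omega(M\cdot)$. Then $\omega_L*\omega_M\sim\omega_L$ for $L\lesssim M$. If $f$ has spectrum in $|\xi|\lesssim M$, then
\begin{equation}\label{eq Loc}
|f|^p+M^{-p}|\nabla f|^p\lesssim\omega_M*|f|^p,\qquad1\le p<\infty .
\end{equation}

\subsection{Definition of solutions}
By a solution we mean one provided by the following known results.

\begin{prop}\label{prop LWP}
\begin{enumerate}[\bf (1)]
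\item \textup{(\cite[Section 3]{YY}, \cite{KK})} For every $f\in H^{1/2}(\T^2)$ there are $\tau>0$ and a neighborhood of $f$ in which each datum generates a solution in $X^{1/2}([-\tau,\tau])\subset C([-\tau,\tau];H^{1/2})$, the space of \cite{HTT}. The solution is unique in this space and depends continuously on the datum.
\item \textup{(\cite{B,BD,GOW})} For $s>\frac12$ the problem is locally well-posed in $H^s(\T^2)$, with an existence time depending only on the norm, and higher regularity persists. In particular smooth data have smooth global solutions.
\end{enumerate}
\end{prop}

\subsection{Atomic spaces}
For an interval $J$ we use the space $Y^0$ of \cite{HTT}, which consists of right-continuous functions and has the norm
\[
\norm{z}_{Y(J)}^2=\sum_{\xi\in\Gamma}\norm{e^{it|\xi|^2}\hat z(t,\xi)}_{V^2(J)}^2,\qquad
\norm{a}_{V^2(J)}^2=\sup_J|a|^2+\sup_{t_0<\dots<t_n}\sum_k|a(t_{k})-a(t_{k-1})|^2 .
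\]
This norm controls $L_t^\infty L_x^2$, is invariant under translations, and is square additive over disjoint frequency sets. If $J$ is a union of consecutive closed intervals $J_i$, then $\norm{z}_{Y(J)}^2\lesssim\sum_i\norm{z}_{Y(J_i)}^2$. We omit $J$ when it is clear, and then $L^p$ norms of spacetime functions are taken over $J\times\T^2$.

\begin{prop}\label{prop Y}
Let $t_0\in J$ and $|J|\lesssim1$.
\begin{enumerate}[\bf (1)]
\item \textup{(\cite[Proposition 2.11]{HTT})} For $f\in L^1_tL^2_x$,
\[
\Big\|\int_{t_0}^te^{i(t-s)\Delta}f(s)\,ds\Big\|_Y\lesssim\sup_{\norm{z}_Y\le1}\Big|\int_J\int_{\T^2}f\bar z\Big| .
\]
\item \textup{(\cite{KV})} If $Q$ is a square of side $L$ and $p>4$, then $\norm{P_Qz}_{L^p}\lesssim_pL^{1-4/p}\norm{P_Qz}_Y$. Hence $\norm{P_Qz}_{L^4}\lesssim L^\alpha\norm{P_Qz}_Y$ for every $\alpha>0$.
\item \textup{(\cite[Propositions 2.19 and 2.20]{HHK})} If $\norm{Ge^{it\Delta}P_\Sigma f}_{L^2}\le a\norm{f}_{L^2_x}$ for all $f$, and $\norm{G}_{L^2_tL^\infty_x}\le b$, then $\norm{GP_\Sigma z}_{L^2}\lesssim a\log(2+b/a)\norm{z}_Y$.
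\end{enumerate}
\end{prop}

Whenever we use {\bf (3)}, the ratio $b/a$ is at most a fixed power of $N$.

\section{Linear estimates}\label{sec Linear}

\subsection{Bilinear and trilinear estimates}

\begin{lem}\label{lem Trilinear}
Let $|J|\lesssim1$, $0<\alpha<1$ and $L_1\ge L_2$. Then
\[
\norm{zw_{L_1}}_{L^2}\lesssim L_1^\alpha\norm{z}_Y\norm{w_{L_1}}_Y,\qquad
\norm{zw_{L_1}w'_{L_2}}_{L^2}\lesssim L_1^\alpha L_2^{1-\alpha}\norm{z}_Y\norm{w_{L_1}}_Y\norm{w'_{L_2}}_Y .
\]
Consequently
\begin{equation}\label{eq Trisum}
\sum_{L_1\ge L_2>M}\ \sup_{\norm{z}_Y\le1,\ y,y'}\norm{z\,w_{L_1}(\cdot+y)\,w_{L_2}(\cdot+y')}_{L^2}\lesssim\sum_{L>M}L\norm{w_L}_Y^2 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem Trilinear}]
By almost orthogonality we may assume that $z$ has spectrum in a square of side $L_1$. Apply H\"older's inequality and Proposition \ref{prop Y}, with exponents $4,4$ for the first bound and $\frac8{2-\alpha},\frac8{2-\alpha},\frac4\alpha$ for the second. Taking $\alpha=\frac14$ and using Schur's test gives \eqref{eq Trisum}.
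\end{proof}

\begin{lem}\label{lem Bilinear}
Let $N^{2/3}\le L\lesssim N$ and $|J|\lesssim N^{-2/3}$. Let $Q,Q'$ be squares of side $O(L)$ such that $|\xi-\xi'|\gtrsim N$ for some $\xi\in Q$, $\xi'\in Q'$. Then
\begin{equation}\label{eq Bil}
\norm{P_Qz\,P_{Q'}z'}_{L^2}\la(L/N)^{1/2}\norm{P_Qz}_Y\norm{P_{Q'}z'}_Y .
\end{equation}
In particular $\norm{zz'}_{L^2}\la(L/N)^{1/2}\norm{z}_Y\norm{z'}_Y$ if $z$ has spectrum in $|\xi|\gtrsim N$ and $z'$ has spectrum in $|\xi|\lesssim L$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem Bilinear}]
The last claim follows from \eqref{eq Bil} by almost orthogonality. If $L\sim N$, then \eqref{eq Bil} follows from the $L^4$ estimate. So assume $L\ll N$, and let $\ell\gtrsim N$ be the distance between the squares. By two applications of Proposition \ref{prop Y}\,{\bf (3)} it suffices to consider free waves of unit mass.

Put $n=N^{1/3}$ and insert the factor $\vartheta(n^2(t-t_0))$, $t_0\in J$. By Plancherel and Cauchy--Schwarz, the square of the left side of \eqref{eq Bil} is
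\[
\lesssim n^{-2}\sup_{\zeta,\tau}\#\big\{\xi\in\Gamma\cap Q:\ \zeta-\xi\in Q',\ \big||\xi|^2+|\zeta-\xi|^2-\tau\big|\le n^2\big\}.
\]
These points lie within $O(n^2/\ell)$ of an arc of length $O(L)$ on a circle of radius $\sim\ell$ centered at $\zeta/2$. It is enough to show that $O(n\log n)$ lattice points lie this close to an arc of length $n^2$. We use a classical argument; compare \cite{HS}.

Cut the arc into $O(n)$ pieces of length $c'n$. The points near one piece lie in a rectangle of size $O(c'n)\times O(n^2/\ell)$ parallel to a tangent of the piece. Its area is $O(c')$, so for small $c'$ these points are collinear. Pieces with at most one point contribute $O(n)$.

Consider the pieces with $\sim r$ points, $r\ge2$, whose line has a primitive direction vector $e\in\Gamma$ with $|e|\sim q$. Two of the points are at distance $\gtrsim rq$. Hence $rq\lesssim n$, and $e$ makes an angle $O(n^2/(\ell rq))$ with the tangent. Consecutive tangents differ by an angle $\sim n/\ell$, so each $e$ serves $O(n/(rq))$ pieces. All such $e$ lie within an angle $O(n^2/\ell)=O(1/n)$ of a fixed line, and their directions are $\gtrsim q^{-2}$ separated. So there are $O(1+q^2/n)$ of them. Summing over dyadic $r$ and $q$, the number of points is
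\[
\lesssim n+\sum_{rq\lesssim n}r\cdot\frac n{rq}\Big(1+\frac{q^2}n\Big)\lesssim n\log n. \qedhere
\]
\end{proof}

\subsection{Weighted estimates}
Below, $C_0$ is a constant that will be fixed in Lemma \ref{lem Density}.

\begin{defn}
A function $g\ge0$ on $J\times\T^2$, smooth in $x$ and Lipschitz in $t$, is an \emph{$(M,A)$-density} if $\partial_tg=\dv j+S$ with
\[
|j|\le C_0Mg,\qquad|\dv j|\le C_0M^2g,\qquad\sup_{t\in J}\int_{\T^2}g+\norm{S}_{L^1}\le A .
\]
Let $V\in\R^2\setminus\{0\}$ and $\nu=V/|V|$. A function $G\ge0$ on $\R\times\T^2$ has \emph{crossing bound $A$ at velocity $V$} if, for all $d>0$, $y\in\R^2$ and intervals $I$,
\begin{equation}\label{eq Cross}
\int_I\int_{\R^2}G(t,y+Vt+x)\,\jb{x\cdot\nu/d}^{-2}\jb{x}^{-3}\,dx\,dt\le Ad\,\big(|I|+|V|^{-1}\big).
\end{equation}
\end{defn}

The crossing bound is preserved by spacetime translations, and hence by averaging over them.

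\begin{lem}\label{lem Crossing}
An $(M,A)$-density, extended by zero outside $J$, has crossing bound $O(A)$ at every velocity with $|V|\ge2C_0M$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem Crossing}]
We may assume $I\subset J$. Let $a(x)=\arctan(x\cdot\nu/d)\jb{x}^{-3}$. With $g,j,S$ evaluated at $(t,y+Vt+x)$,
\[
\frac{d}{dt}\int_{\R^2}ga\,dx=-\int_{\R^2}(Vg+j)\cdot\nabla a\,dx+\int_{\R^2}Sa\,dx .
\]
Here $\nabla a=d^{-1}\jb{x\cdot\nu/d}^{-2}\jb{x}^{-3}\nu+O(\jb{x}^{-3})$. Also $(Vg+j)\cdot\nu\ge\frac12|V|g$ and $|Vg+j|\le2|V|g$. The periodization of $\jb{x}^{-3}$ is bounded. Integrating over $I$, we find that $|V|/d$ times the left side of \eqref{eq Cross} is $O(A+A|V||I|)$.
\end{proof}

\begin{lem}\label{lem Weighted}
Let $1\le W\le L$ and $|J|\lesssim L^{-1}$. Let $\Sigma$ lie in a rectangle centered at $\xi_0\neq0$, with a side of length $O(W)$ parallel to $\xi_0$ and the other side of length $O(L)$. If $G$ has crossing bound $A$ at velocity $2\xi_0$, then
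\[
\int_J\int_{\T^2}G\,|e^{it\Delta}P_\Sigma f|^2\lesssim A\log(2L)\Big(\min(|J|^{1/2},L|J|)+W|J|+\frac L{|\xi_0|}\Big)\norm{P_\Sigma f}_{L^2}^2 .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem Weighted}]
Let $\beta$ be a product of two one-dimensional bump functions adapted to the rectangle and equal to $1$ on it. Let $k(t,x)$ be the kernel of $e^{it\Delta}\beta(D)^2$ on $\R^2$. Its periodization is the kernel on $\T^2$, up to a constant. By $TT^*$ and Schur's test in $L^2(G\,dx\,dt)$, it suffices to bound
\begin{equation}\label{eq Schur}
\sup_{s\in J,\ y}\int_J\int_{\R^2}|k(t-s,x-y)|\,G(t,x)\,dx\,dt .
\end{equation}
In the frame moving with velocity $2\xi_0$, the kernel is, in modulus, a product of two one-dimensional kernels. By stationary phase the one of frequency width $W$ is
\[
\lesssim\min(W,|t|^{-1/2})\,\big\langle x\cdot\nu/(W^{-1}+W|t|)\big\rangle^{-10},\qquad\nu=\xi_0/|\xi_0|,
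\]
and the other obeys the same bound with $L$ and $\nu^\perp$. Both spatial widths are $O(1)$ for $|t|\le|J|$. Split the times into $|t|\le\tau=L^{-2}$ and $O(\log 2L)$ dyadic ranges $|t|\sim\tau>L^{-2}$. In each range
\[
|k(t,x+2\xi_0t)|\lesssim\tau^{-1/2}\min(W,\tau^{-1/2})\jb{x\cdot\nu/d_\tau}^{-2}\jb{x}^{-3},\qquad d_\tau=W^{-1}+W\tau .
\]
By \eqref{eq Cross}, this range contributes $O\big(A(\tau^{-1/2}+W)(\min(\tau,|J|)+|\xi_0|^{-1})\big)$ to \eqref{eq Schur}. Since $\tau^{-1/2}\le L$, the lemma follows.
\end{proof}

\section{Local theory on long intervals}\label{sec Local}

Throughout Sections \ref{sec Local} and \ref{sec Energy}, $0<\delta<\frac13$ is fixed, $N$ is large in terms of $\delta$, and $u$ is a smooth solution of \eqref{NLS} on a compact interval $I_*$ with
\begin{equation}\label{eq Standing}
\sup_{t\in I_*}E_N(u(t))\le E,\qquad1\le E\le N^{1-2\delta}.
\end{equation}
The intervals $J$ are closed subintervals of $I_*$. Put
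\[
m(K)=K\min(K,N),\qquad r_K=E(\log N)^2\max(1,K/N),\qquad c=2^{-10}.
\]
The $L^6$ term in $E_N$ controls the zero mode. So Bernstein's and Sobolev's inequalities give, at each time,
\begin{equation}\label{eq Fixed}
\sum_Km(K)\norm{u_K}_{L^2}^2\lesssim E,\qquad\norm{u_{\le K}}_{L^\infty}^2+K\norm{u_{>K}}_{L^4}^2\lesssim r_K .
\end{equation}
For dyadic $M$ or $M=0$, and for $K\ge2^{10}$, define
\begin{align*}
X(M,J)&=\sum_{K>M}m(K)\norm{u_K}_{Y(J)}^2,\\
\kappa(M,J)&=\sup\Big\{\int_J\int_{\T^2}|u|^4|z|^2:\ \norm{z}_{Y(J)}\le1,\ z\text{ has spectrum in }|\xi|\ge M\Big\},\\
D(K,J)&=\sup_y\int_J\int_{\T^2}|u_{>cK}(t,x)|^2\,|u(t,x+y)|^4 .
\end{align*}
The value of $\kappa$ does not change if $u$ is translated in space.

\subsection{Nonlinear estimates}

\begin{lem}\label{lem Comm}
Let $K\ge2^{10}$, $v=u_{\le K}$, $R_K=P_{\le K}F(u)-F(v)$ and $D=D(K,J)$. Then
\begin{gather}
\norm{R_K}_{L^2}+\norm{P_KF(u)}_{L^2}\lesssim r_KD^{1/2},\label{eq R1}\\
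\norm{\omega_K*(\overline{F(v)}R_K)}_{L^1}\lesssim r_K^2D,\qquad\norm{\omega_K*(\Delta\bar v\,R_K)}_{L^1}\lesssim K^2D .\label{eq R2}
\end{gather}
Moreover, for dyadic $M$, and in the first inequality also for $M=0$,
\begin{equation}\label{eq XD}
X(2^{10}M,J)\lesssim E+\kappa(M,J)^2X(M,J),\qquad\sum_{K\ge2^{10}M}m(K)D(K,J)\lesssim\kappa(M,J)X(M,J).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem Comm}]
Write $u^-=u_{\le cK}$ and $u^+=u-u^-$. By H\"older's and Minkowski's inequalities,
\begin{equation}\label{eq Six}
\norm{f_1f_2\cdots f_6}_{L^1}\lesssim D
\end{equation}
whenever $f_1,f_2$ are averages of translates of $u^+$ and $f_3,\dots,f_6$ are averages of translates of $u$. The functions $u-v$, $v-u^-$ and $K^{-2}\Delta(v-u^-)$ are of the first kind. The functions $v$, $u^\pm$ and $K^{-2}\Delta u^-$ are of the second kind.

The spectrum of $F(u^-)$ lies in $|\xi|\le K/100$. Hence
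\begin{equation}\label{eq Rsplit}
\begin{aligned}
P_KF(u)&=P_K\big(F(u)-F(u^-)\big),\\
R_K&=P_{\le K}\big(F(u)-F(u^-)\big)-\big(F(v)-F(u^-)\big).
\end{aligned}
\end{equation}
By \eqref{eq Fixed} and \eqref{eq Six}, $\norm{F(v)-F(u^-)}_{L^2}\lesssim r_KD^{1/2}$. Next, $F(u)-F(u^-)$ is the sum of a term $O(|u^+||u^-|^4)$ and a term $O(|u^+|^5)$. The first obeys the same $L^2$ bound. After the projection, Bernstein's inequality bounds the second by
\[
K\norm{|u^+|^5}_{L^2_tL^1_x}\le K\norm{u^+}_{L^\infty_tL^4_x}^2\norm{u^+}_{L^6}^3\lesssim r_KD^{1/2}.
\]
This proves \eqref{eq R1}.

For \eqref{eq R2}, the product of $F(v)-F(u^-)$ and $R_K$ is handled by the $L^2$ bounds just proved. The product of $\Delta(v-u^-)$ and $R_K$ is handled by \eqref{eq Rsplit} and \eqref{eq Six}. It remains to treat $\omega_K*(\bar bR_K)$ for $b=F(u^-)$ and $b=\Delta u^-$. This expression involves only the frequencies $|\xi|\le K/50$ of $R_K$. On these frequencies $R_K$ agrees with
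\[
F(u)-F(v)-F'(u^-)(u-v)=O\Big(|u-v|\,\big(|u^+|+|v-u^-|\big)\big(|u|+|v|+|u^-|\big)^3\Big),
\]
because $F'(u^-)(u-v)$ has spectrum in $|\xi|\ge K/2$. Here $F'$ is the real differential. Now use $|F(u^-)|\lesssim r_K^2|u^-|$ and \eqref{eq Six}.

Finally let $K\ge2^{10}M$ and $t_0\in J$. By \eqref{eq Rsplit} and Cauchy--Schwarz,
\[
\Big|\int_J\int P_KF(u)\,\bar z\Big|\lesssim\int_J\int|u^+|\,(|u|+|u^-|)^4\,|P_Kz|\lesssim\kappa(M,J)\norm{u^+}_Y\norm{z}_Y .
\]
When $M=0$ this also holds for $K<2^{10}$, with $u^-=0$. Therefore
\[
\norm{u_K}_Y\lesssim\norm{u_K(t_0)}_{L^2}+\kappa(M,J)\norm{u_{>cK}}_Y,\qquad D(K,J)\le\kappa(M,J)\norm{u_{>cK}}_Y^2 .
\]
Since $m$ grows geometrically, $\sum_{K\ge2^{10}M}m(K)\norm{u_{>cK}}_Y^2\lesssim X(M,J)$. This gives \eqref{eq XD}.
\end{proof}

\subsection{The low frequency energy density}

\begin{lem}\label{lem Density}
Let $\max(2^{10},N^\delta E)\le M\le N$ and $v=u_{\le M}$. Put
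\[
e=\tfrac12|\nabla v|^2+\tfrac16|v|^6,\qquad g=\omega_M*e .
\]
If $C_0$ is large enough, then $g$ is an $(M,A)$-density on $J$ with $A\sim E+M^2D(M,J)$. If $|J|\lesssim M^{-1}$ and $C_1$ is a large dyadic constant, then
\begin{equation}\label{eq Kappa}
\kappa(C_1M,J)\la\frac AM+\frac{X(M,J)^2}{M^2}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem Density}]
We have $\int g\lesssim E$, $r_M\le M$ and $\partial_tv=i(\Delta v-F(v)-R_M)$. A direct computation gives
\[
\partial_te=\dv\re(\partial_t\bar v\,\nabla v)+\im\big(\overline{R_M}\,(\Delta v-F(v))\big).
\]
By \eqref{eq R2}, the convolution of the last term with $\omega_M$ is $O(M^2D(M,J))$ in $L^1$. By \eqref{eq Loc} and \eqref{eq Fixed},
\[
|\partial_tv||\nabla v|\lesssim|\Delta v||\nabla v|+M|v|^3|\nabla v|+|R_M||\nabla v|\lesssim Mg+M^{-1}|R_M|^2 .
\]
So the current is $j_1+j_2$, with $|j_1|\lesssim Mg$ and $|j_2|\lesssim M^{-1}|R_M|^2$. Take $j=\omega_M*j_1$. Include $\dv(\omega_M*j_2)$ in $S$; its $L^1$ norm is $O(M^2D(M,J))$ by \eqref{eq R1}. This proves the first claim.

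For \eqref{eq Kappa} write $|u|^4\lesssim|v|^4+|u_{>M}|^4$. By \eqref{eq Trisum} the second term contributes $O(X(M,J)^2/M^2)$. For the first, $|v|^4\la\sum_{L\le2M}|P_Lv|^4$. We have $|P_1v|^4\lesssim E$, which contributes $O(E/M)$. For $L\ge2$,
\[
|P_Lv|^4\lesssim L^{-1}\big(\omega_L*|\nabla v|^2\big)^{1/2}\big(\omega_L*|v|^6\big)^{1/2}\lesssim L^{-1}\omega_L*g .
\]
Let $f$ have spectrum in $|\xi|\ge C_1M$, and split it into pieces with spectra in squares of side $L$. The weight $\omega_L*g$ has spectrum in $|\xi|\le L$, so only neighboring squares interact. Lemmas \ref{lem Crossing} and \ref{lem Weighted}, with $W=L$, give
\[
L^{-1}\int_J\int(\omega_L*g)\,|e^{it\Delta}f|^2\la\frac AM\norm{f}_{L^2}^2 .
\]
Sum over $L$ and apply Proposition \ref{prop Y}\,{\bf (3)} with $G=v^2$.
\end{proof}

\subsection{Induction on frequency}

\begin{prop}\label{prop Local}
If $|J|\le N^{-4}$, then $X(0,J)\lesssim E$. Moreover there is a dyadic $\Lambda=\Lambda(N,E,\delta)$ with
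\[
\max(N^\delta E,N^{2/3})\le\Lambda\lesssim\max(N^\delta E,N^{2/3})
\]
such that, whenever $|J|\le\Lambda^{-1}$,
\begin{equation}\label{eq Local}
X(c\Lambda,J)\la E,\qquad\kappa(c\Lambda,J)\la\frac E\Lambda,\qquad\sum_{K\ge\Lambda}m(K)D(K,J)\la\frac{E^2}\Lambda .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop Local}]
Let $|J|\le N^{-4}$. By \eqref{eq Fixed}, \eqref{eq Trisum} and \eqref{eq XD},
\[
\kappa(0,J)\lesssim N^{-2}\big(1+X(0,J)^2\big),\qquad X(0,J)\le C_*E+C_*\kappa(0,J)^2X(0,J)
\]
for some constant $C_*$. We claim that $X(0,J)\le2C_*E$. This holds on very short intervals, since $u$ is smooth and $\kappa(0,J)\le|J|\norm{u}_{L^\infty}^4$. If it holds on both halves of $J$, then $X(0,J)\lesssim E$. Thus $\kappa(0,J)\lesssim E^2/N^2\ll1$, and the claim holds on $J$. Repeated doubling proves the claim, and also $\kappa(0,J)\lesssim E^2/N^2$.

Now put $H(M,J)=X(M,J)+M\kappa(M,J)$ and $C_2=2^{10}C_1$. Suppose that $N^\delta E\le M\le N/C_2$, $|J|\lesssim M^{-1}$ and $H:=H(M,J)\le M$. By \eqref{eq XD},
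\[
X(2^{10}M,J)+M^2D(2^{10}M,J)\lesssim E+H^2/M\le2M .
\]
Applying \eqref{eq Kappa} at frequency $2^{10}M$, we obtain
\begin{equation}\label{eq Recur}
H(C_2M,J)\la E+H(M,J)^2/M .
\end{equation}

Let $M_0$ be the least dyadic number $\ge\max(N^\delta E,N^{2/3})$. For $0\le k\le k_*=\lceil8/\delta\rceil$ set
\[
M_k=C_2^kM_0,\qquad\tau_k=\min(N^{-4+k\delta/2},M_0^{-1}).
\]
Note that $M_k\lesssim N^{1-\delta}$. We show by induction that $H(M_k,J)\la E$ for $|J|\le\tau_k$. The case $k=0$ was proved above. An interval $J$ with $|J|\le\tau_{k+1}$ is a union of $O(N^{\delta/2})$ intervals of length at most $\tau_k$. Hence $H(M_k,J)\la N^{\delta/2}E$. In particular $H(M_k,J)\le M_k$ for large $N$, and \eqref{eq Recur} gives $H(M_{k+1},J)\la E$.

Since $\tau_{k_*}=M_0^{-1}$, the first two bounds in \eqref{eq Local} hold with $\Lambda=2^{10}M_{k_*}$. The third follows from \eqref{eq XD}.
\end{proof}

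From now on $\Lambda$ is this number, and $\Lambda\ll N$. For $|J|\le\Lambda^{-1}$ and $K\ge\Lambda$, \eqref{eq Local} and \eqref{eq R1} give
\begin{equation}\label{eq Dyadic}
\norm{u_K}_Y\la\Big(\frac E{m(K)}\Big)^{1/2},\qquad\norm{P_KF(u)}_{L^2}+\norm{R_K}_{L^2}\la r_K\Big(\frac E{m(K)}\Big)^{1/2}.
\end{equation}

Combining \eqref{eq Local} with the $L^\infty$ bound for $u_{\le\Lambda}$ would prove the next estimate only with $E^2/\Lambda$ in place of $E\Lambda/N$.

\begin{prop}\label{prop Gain}
If $|J|=\Lambda^{-1}$ and $z$ has spectrum in $|\xi|\gtrsim N$, then
\[
\int_J\int_{\T^2}|u_{\le\Lambda}|^6|z|^2\la\frac{E\Lambda}N\norm{z}_Y^2 .
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop Gain}]
By Proposition \ref{prop Y}\,{\bf (3)} we may take $z=e^{it\Delta}f$. Let $g$ be the $(\Lambda,A)$-density of Lemma \ref{lem Density}, and let $S$ be its source. By \eqref{eq Local}, $A\la E$. For $t\in\R$ define
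\[
G(t)=\omega_\Lambda*\Big(\Lambda^2\int_J\vartheta(\Lambda^2(t-s))\,g(s)\,ds+\int_J|S(s)|\,ds\Big).
\]
Since $|\partial_tg|\le C_0\Lambda^2g+|S|$, Gronwall's inequality gives $g(t)\lesssim g(s)+\int_J|S|$ for $s,t\in J$ with $|t-s|\le\Lambda^{-2}$. Hence $|u_{\le\Lambda}|^6\lesssim\omega_\Lambda*g\lesssim G$ on $J$.

The first part of $G$ is an average of spacetime translates of $1_Jg$. The second is independent of time, so it is a $(\Lambda,O(A))$-density with no current and no source. By Lemma \ref{lem Crossing}, $G$ has crossing bound $O(A)$ at all velocities $\gtrsim N$.

Let $t_0\in J$. The weight $\vartheta(\Lambda(t-t_0))G$ has spacetime spectrum in $|\xi|\le\Lambda$, $|\tau|\le\Lambda^2$. So in the integral
\begin{equation}\label{eq Gint}
\int_\R\int_{\T^2}\vartheta(\Lambda(t-t_0))\,G\,|e^{it\Delta}f|^2,
\end{equation}
two frequencies $\xi,\xi'$ interact only if $|\xi-\xi'|\le\Lambda$ and $\big||\xi|-|\xi'|\big|\lesssim W:=\Lambda^2/N$. Partition the spectrum of $f$ into the intersections $\Sigma$ of squares of side $\Lambda$ with annuli of width $W$ centered at the origin. Each $\Sigma$ interacts with $O(1)$ others, so \eqref{eq Gint} is at most a constant times the sum of the same integrals for the pieces $P_\Sigma f$.

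If $\xi,\xi_0\in\Sigma$, the identity $2\xi_0\cdot(\xi-\xi_0)=|\xi|^2-|\xi_0|^2-|\xi-\xi_0|^2$ shows that $|\xi_0\cdot(\xi-\xi_0)|\lesssim W|\xi_0|$. So Lemma \ref{lem Weighted} applies, with $L=\Lambda$, on every time interval of length $\Lambda^{-1}$. Summing over these intervals with the decay of $\vartheta$, we bound \eqref{eq Gint} by a constant times
\[
A\log(2\Lambda)\Big(\Lambda^{-1/2}+\frac W\Lambda+\frac\Lambda N\Big)\norm{f}_{L^2}^2\la\frac{E\Lambda}N\norm{f}_{L^2}^2 .
\]
The last step uses $\Lambda\ge N^{2/3}$.
\end{proof}

\section{Almost conservation law}\label{sec Energy}

\subsection{The modified energy}
Fix a smooth function $h$, positive on $(0,\infty)$, with $h(r)=r$ for $0\le r\le4$ and $h(r)=3\sqrt r$ for $r\ge16$. Then
\[
\phi(\xi):=N^2h(|\xi|^2/N^2)\sim\min(|\xi|^2,N|\xi|).
\]
Put $\epsilon_j=(-1)^{j+1}$. For a dyadic tuple $\mathbf K=(K_1,\dots,K_6)$ and a symbol $\sigma$, let
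\[
\MM_{\mathbf K}(\sigma)=\sum_{\sum\epsilon_j\xi_j=0}\sigma(\xi_1,\dots,\xi_6)\,\hat u_{K_1}(\xi_1)\overline{\hat u_{K_2}(\xi_2)}\cdots\hat u_{K_5}(\xi_5)\overline{\hat u_{K_6}(\xi_6)} .
\]
Order the six indices by decreasing $K_j$, breaking ties by the index. Call the first two $a$ and $b$, and denote the ordered sizes by
\[
K\ge K'\ge L\ge L'\ge L''\ge L''' .
\]
Only tuples with $K'\ge K/32$ contribute. For $K>N$ set
\[
\sigma_{\mathbf K}=\frac{\epsilon_a\phi(\xi_a)+\epsilon_b\phi(\xi_b)}{\epsilon_a|\xi_a|^2+\epsilon_b|\xi_b|^2}.
\]
When $\epsilon_a\ne\epsilon_b$ this is a difference quotient of $h$, so it is smooth. In either case $|\partial^\gamma\sigma_{\mathbf K}|\lesssim(N/K)K^{-|\gamma|}$ on $|\xi_a|\sim|\xi_b|\sim K$. Thus, on the spectra of the factors, $\sigma_{\mathbf K}$ is the Fourier transform of a measure of total variation $O(N/K)$. Define
\[
\EE(t)=\frac12\sum_\xi\phi(\xi)|\hat u(\xi)|^2+\frac16\norm{u_{\le N}}_{L^6}^6+\frac16\re\sum_{\mathbf K:\,K>N}\MM_{\mathbf K}(\sigma_{\mathbf K}).
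\]
For fixed $a,b,K,K'$, the sum over the four remaining sizes turns each remaining factor into $u_{\le K'}$ or $u_{\le K'/2}$. By \eqref{eq Fixed}, the last term of $\EE$ is therefore
\[
\lesssim\sum_{K\gtrsim N}\frac NKr_K^2\norm{u_K}_{L^2}^2\la\frac{E^3}{N^2}.
\]
So there is a constant $C_3\ge1$, depending only on the torus, such that for large $N$
\begin{equation}\label{eq Compare}
C_3^{-1}E_N(u(t))-N^{-\delta}E\le\EE(t)\le C_3E_N(u(t))+N^{-\delta}E .
\end{equation}

\begin{prop}\label{prop Increment}
If $|J|\le\Lambda^{-1}$, then
\begin{equation}\label{eq Crude}
\int_J|\EE'(t)|\,dt\la\frac{E^2}\Lambda .
\end{equation}
If $|J|=\Lambda^{-1}$ and $\chi$ is a smooth function supported in the middle third of $J$, with $|\chi|\le1$ and $|\chi'|\lesssim\Lambda$, then
\begin{equation}\label{eq Fine}
\Big|\int\chi(t)\,\EE'(t)\,dt\Big|\la\frac{E^2\Lambda}{N^2}.
\end{equation}
\end{prop}

\subsection{Resonant interactions}
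The main term in \eqref{eq Fine} is handled by the next lemma. In it $Y=Y(\R)$, and all norms are taken over $\R\times\T^2$.

\begin{lem}\label{lem Resonant}
Let $K>N$, $\Lambda\le B\le\min(L,N)$, $L\le K$ and $\rho>0$. Let $G,G_1,G_2,z_1,z_2,z_3$ be smooth and supported in a common time interval of length $\Lambda^{-1}$. Assume the following.
\begin{enumerate}[\bf (1)]
\item $G$ has spectrum in $|\xi|\lesssim B$, $\norm{G}_{L^\infty}\la\rho$, and $\partial_tG=B^2G_1+G_2$ with $\norm{G_2}_{L^2_tL^\infty_x}\la\Lambda\rho$.
\item $\norm{Gz}_{L^2}+\norm{G_1z}_{L^2}\la\rho(NB)^{-1/2}\norm{z}_Y$ for all $z$ with spectrum in $|\xi|\gtrsim N$.
\item $z_1,z_2$ have spectra in $|\xi|\sim K$, and $z_3$ has spectrum in $|\xi|\sim L$. Also $\norm{z_j}_Y\la1$ and $\norm{(i\partial_t+\Delta)z_j}_{L^2}\la\Lambda K/N$.
\end{enumerate}
Then
\[
\Big|\int_\R\int_{\T^2}\tilde z_1\tilde z_2\tilde z_3\,G\Big|\la\frac\rho N\Big(\frac KL\Big)^{1/2}\Big(\frac KN\Big)^{1/4}.
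\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem Resonant}]
Let $\Pi$ be a smooth projection to the time frequencies $|\tau|\le2KB$, with symbol equal to $1$ for $|\tau|\le KB$. Then $\Pi$ is an average of time translations, and $1-\Pi$ is $(KB)^{-1}\partial_t$ composed with such an average. The hypotheses {\bf (1)} and {\bf (2)} are invariant under time translation. On any time interval of length $\Lambda^{-1}$, the $L^4$ estimate bounds the $L^2$ norm of a product of two of the $z_j$ by a quantity $\la(K/N)^{1/4}$.

\smallskip\noindent\textbf{Removing the nonresonant part.}
The contribution of $(1-\Pi)G$ is
\[
\la\frac1{KB}\Big(B^2\rho(NB)^{-1/2}+\Lambda\rho\Big)\Big(\frac KN\Big)^{1/4}\lesssim\frac\rho N\Big(\frac KN\Big)^{1/4}.
\]
Next let $w_j=e^{it\Delta}\Pi e^{-it\Delta}z_j$. Then $\norm{w_j}_Y\la1$ and
\[
\norm{z_j-w_j}_{L^2}\lesssim(KB)^{-1}\norm{(i\partial_t+\Delta)z_j}_{L^2}\la N^{-1}.
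\]
The product of $\Pi G$ with the other two factors has $L^2$ norm $\la\rho(K/N)^{1/4}$. So we may replace each $z_j$ by $w_j$, and it remains to estimate
\[
\mathcal I=\int_\R\int_{\T^2}\tilde w_1\tilde w_2\tilde w_3\,\Pi G .
\]

\smallskip\noindent\textbf{Case 1:} $L\lesssim B$.
Write $\Pi G$ as an average of time translates of $G$. On the support of each translate, use {\bf (2)} for $w_2$ and Lemma \ref{lem Bilinear} for $w_1w_3$. This gives $|\mathcal I|\la\rho(NB)^{-1/2}(B/N)^{1/2}=\rho/N$.

\smallskip\noindent\textbf{Case 2:} $L\gg B$.
The frequencies $\xi_j$ of $w_j$ that contribute to $\mathcal I$ satisfy
\[
|{\pm\xi_1\pm\xi_2\pm\xi_3}|\lesssim B,\qquad\big|{\pm|\xi_1|^2\pm|\xi_2|^2\pm|\xi_3|^2}\big|\lesssim KB\ll K^2,
\]
where the signs record the conjugations. The three signs cannot be equal. If $w_3$ has the odd sign, the second relation forces $L\sim K$. After relabeling we may thus assume that $w_2$ has the odd sign. The two relations then give $|\xi_1\cdot\xi_3|\lesssim KB$.

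Tile $\R^2$ by squares of side $B$. Write $Q\sim Q'$ if $Q$ and $Q'$ contain points $\xi_1$ and $\xi_3$ of the spectra of $w_1$ and $w_3$ that satisfy this last inequality. In $\mathcal I$ we may replace $w_1w_3$ by
\[
U=\sum_{Q\sim Q'}P_Qw_1\,P_{Q'}w_3 .
\]
We claim that on every interval $J'$ of length $\Lambda^{-1}$,
\begin{equation}\label{eq Angular}
\norm{U}_{L^2(J'\times\T^2)}\la\Big(\frac KL\cdot\frac BN\Big)^{1/2}.
\end{equation}
Given this, the argument of Case 1 yields $|\mathcal I|\la(\rho/N)(K/L)^{1/2}$.

To prove \eqref{eq Angular}, take a maximal $B/L$-separated set of unit vectors $\nu$, and assign each $Q$ to a vector $\nu$ nearest to the direction of its center. Let $U_\nu$ be the corresponding part of $U$. If $Q$ is assigned to $\nu$ and $Q\sim Q'$, then $Q$ lies within $O(KB/L)$ of the line $\R\nu$, and $|\xi\cdot\nu|\lesssim B$ on $Q'$. This has two consequences. First, each $Q'$ occurs in $O(1)$ of the sums $U_\nu$. Second, if $\zeta\in Q+Q'$, then $Q$ lies in a rectangle of size $O(B)\times O(KB/L)$ determined by $\zeta$ and $\nu$. So the sets $Q+Q'$ in $U_\nu$ overlap at most $O(K/L)$ times.

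Related squares are at distance $\sim K$, because their frequencies are nearly perpendicular. By Plancherel's theorem in $x$ and \eqref{eq Bil},
\[
\norm{U_\nu}_{L^2(J'\times\T^2)}^2\la\frac KL\cdot\frac BN\Big(\sum_{Q}\norm{P_Qw_1}_Y^2\Big)\Big(\sum_{Q'}\norm{P_{Q'}w_3}_Y^2\Big),
\]
where the sums run over the squares occurring in $U_\nu$. The triangle and Cauchy--Schwarz inequalities in $\nu$ give \eqref{eq Angular}.
\end{proof}

\subsection{Proof of Proposition \ref{prop Increment}}
The derivative of the quadratic part of $\EE$ is $\frac i6\sum_{\mathbf K}\MM_{\mathbf K}(\sum_j\epsilon_j\phi(\xi_j))$. The linear part of the equation multiplies the symbol of each sextic term of $\EE$ by $-i\sum_j\epsilon_j|\xi_j|^2$. Since $\phi=|\xi|^2$ for $|\xi|\le2N$, the tuples with $K\le N$ cancel, and
\[
\EE'=\re\frac i6\sum_{\mathbf K:\,K>N}\MM_{\mathbf K}(\Psi_{\mathbf K})+\mathcal N,\qquad\Psi_{\mathbf K}=\sum_{j\ne a,b}\epsilon_j\big(\phi(\xi_j)-\sigma_{\mathbf K}|\xi_j|^2\big).
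\]
Here $\mathcal N$ collects the terms in which one copy of $u$ in the sextic part of $\EE$ is replaced by $-iF(u)$.

\subsubsection*{The terms of degree ten}
The term $\frac16\norm{u_{\le N}}_{L^6}^6$ contributes $\im\int\overline{F(u_{\le N})}R_N$, which is controlled by \eqref{eq R2}. In the other terms, fix $a,b,K,K'$ and sum over the remaining sizes as before. If $F(u)$ falls in position $a$ or $b$, we use \eqref{eq R1}. The product of the other five factors is $O(r_KD(K,J)^{1/2})$ in $L^2$ by \eqref{eq Fixed} and \eqref{eq Six}. If $F(u)$ falls in another position, we write
\[
P_{\le M}F(u)=F(u_{\le M})+R_M,\qquad M\in\{K',K'/2\}.
\]
The term $R_M$ is treated in the same way, and for the other term we use $|F(u_{\le M})|\lesssim r_K^2|u_{\le M}|$ and \eqref{eq Six}. Altogether, by \eqref{eq Local},
\[
\int_J|\mathcal N|\,dt\lesssim\sum_{K\gtrsim N}\frac NKr_K^2D(K,J)\la\frac{E^2}{N^2}\sum_{K\ge\Lambda}m(K)D(K,J)\la\frac{E^4}{N^2\Lambda}.
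\]
This is acceptable for both \eqref{eq Crude} and \eqref{eq Fine}.

\subsubsection*{The terms of degree six}
On the spectra of the factors, $\Psi_{\mathbf K}$ is the Fourier transform of a measure of total variation $O(m(L))$. So $\MM_{\mathbf K}(\Psi_{\mathbf K})$ is $m(L)$ times an average of integrals of products of translates of the $\tilde u_{K_j}$. For $L_1\ge L_2$ let
\[
\gamma(L_1,L_2)=\sup\norm{z\,u_{L_1}(\cdot+y)\,u_{L_2}(\cdot+y')}_{L^2},
\]
where the supremum is over $y,y'$ and over $z$ with $\norm{z}_Y\le1$ and spectrum in $|\xi|\ge c\Lambda$. Then
\begin{equation}\label{eq Block}
\int_J|\MM_{\mathbf K}(\Psi_{\mathbf K})|\,dt\lesssim m(L)\norm{u_K}_Y\norm{u_{K'}}_Y\,\gamma(L,L'')\,\gamma(L',L''').
\end{equation}
We claim that
\begin{equation}\label{eq Gamma}
\sum_{L_1>N}\sum_{L_2\le L_1}\gamma(L_1,L_2)\la\frac EN,\qquad\sum_{L_1}\sum_{L_2\le L_1}\gamma(L_1,L_2)\la\Big(\frac E\Lambda\Big)^{1/2}.
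\end{equation}
For $L_2>N$ use \eqref{eq Trisum} and \eqref{eq Local}. For $L_2\le N<L_1$, Lemma \ref{lem Trilinear}, \eqref{eq Fixed} and \eqref{eq Dyadic} give $\gamma\la L_1^\alpha E(NL_1)^{-1/2}$ for every $\alpha>0$. This proves the first bound. There are $O((\log N)^2)$ pairs with $L_1\le N$, and each has $\gamma\lesssim\kappa(c\Lambda,J)^{1/2}$. This proves the second.

Now sum \eqref{eq Block} over all tuples, using $m(L)\le m(K)$, \eqref{eq Gamma} and \eqref{eq Local}. This gives \eqref{eq Crude}. For \eqref{eq Fine} we distinguish three cases.

\smallskip\noindent\textbf{Case 1:} $L\le\Lambda$.
Here $m(L)\le\Lambda^2$ and $\sum_{K\gtrsim N}\norm{u_K}_Y^2\la E/N^2$. The sum of \eqref{eq Block} is $\la\Lambda^2\cdot EN^{-2}\cdot E\Lambda^{-1}$, as required.

\smallskip\noindent\textbf{Case 2:} $L'>N$.
The first bound in \eqref{eq Gamma} applies to both factors $\gamma$. The sum of \eqref{eq Block} is $\la E^3/N^2\le E^2\Lambda/N^2$.

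\smallskip\noindent\textbf{Case 3:} $L>\Lambda$ and $L'\le N$.
Fix the tuple and the translations. We apply Lemma \ref{lem Resonant} with
\[
B=\max(L',\Lambda),\qquad\rho=\Lambda E^{1/2}.
\]
Let $\chi_1$ be a cutoff adapted to $J$ and equal to $1$ on the support of $\chi$. Let $z_1,z_2,z_3$ be the translates of $\chi_1u_K$, $\chi_1u_{K'}$, $\chi_1u_L$, each divided by the corresponding number $(E/m(\cdot))^{1/2}$. Hypothesis {\bf (3)} follows from \eqref{eq Dyadic}, since $r_K\la\Lambda K/N$ and $\norm{\chi_1'}_{L^2_t}\lesssim\Lambda^{1/2}$.

Let $G$ be $\chi$ times the product of the three lowest factors. Each of them is $\la E^{1/2}$ in $L^\infty$, so $\norm{G}_{L^\infty}\la\rho$. Put $v=u_{\le\Lambda}$. If $L'<\Lambda$, all three factors are bounded in modulus by averages of translates of $|v|$. H\"older's inequality and Proposition \ref{prop Gain} then give
\[
\norm{Gz}_{L^2}\la(E\Lambda/N)^{1/2}\norm{z}_Y=\rho(NB)^{-1/2}\norm{z}_Y .
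\]
If $L'\ge\Lambda$, we place two factors in $L^\infty$ and apply Lemma \ref{lem Bilinear} to $u_{L'}z$. By \eqref{eq Dyadic},
\[
\norm{Gz}_{L^2}\la E\cdot(B/N)^{1/2}E^{1/2}B^{-1}\norm{z}_Y\le\rho(NB)^{-1/2}\norm{z}_Y .
\]

It remains to split $\partial_tG$. The term containing $\chi'$ goes into $B^2G_1$. For a factor $u_M$ of $G$ we write
\[
\partial_tu_M=
\begin{cases}
i\Delta u_M-iP_MF(u), & M\ge\Lambda,\\
iP_M(\Delta v-F(v))-iP_MR_\Lambda, & M<\Lambda .
\end{cases}
\]
In the first line, $B^{-2}\Delta u_M$ is an average of translates of $u_M$. In the second, $B^{-2}|P_M(\Delta v-F(v))|$ is bounded by an average of translates of $|v|$. These terms go into $B^2G_1$, and the estimates just given for $G$ apply to them. By Bernstein's inequality and \eqref{eq Dyadic}, the terms $P_MF(u)$ and $P_MR_\Lambda$ are $\la E^{3/2}$ in $L^2_tL^\infty_x$. They form $G_2$, and $\norm{G_2}_{L^2_tL^\infty_x}\la E^{5/2}\le\Lambda\rho$.

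Lemma \ref{lem Resonant} and the bound $m(L)\le NL$ now give
\[
\Big|\int\chi\,\MM_{\mathbf K}(\Psi_{\mathbf K})\,dt\Big|\la m(L)^{1/2}\frac{E^{3/2}}{NK}\cdot\frac\rho N\Big(\frac KL\Big)^{1/2}\Big(\frac KN\Big)^{1/4}\le\frac{E^2\Lambda}{N^2}\Big(\frac NK\Big)^{1/4}.
\]
For each $K$ there are $O(\log K\,(\log N)^3)$ tuples in this case. Summing over $K>N$ proves \eqref{eq Fine}. \qed

\section{Proof of the main results}\label{sec Proof}

\begin{proof}[Proof of Theorem \ref{thm Life}]
By time reversal it suffices to consider $t\ge0$. Suppose first that $u_0$ is smooth. Put $\delta=\ee/3$ and $E'=4C_3^2E$, so that $E'\le N^{1-2\delta}$ for large $N$. Let $t_1\le T$ be such that $E_N(u(t))\le E'$ on $[0,t_1]$. Then Sections \ref{sec Local} and \ref{sec Energy} apply on $I_*=[0,t_1]$ with $E'$ in place of $E$.

Write $1_{[0,t_1]}$ as a sum of $O(\Lambda t_1)$ functions $\chi$ as in \eqref{eq Fine} and a bounded function supported within $O(\Lambda^{-1})$ of the endpoints. Use \eqref{eq Crude} for the latter. Since $N^\delta E\le\Lambda\lesssim N^\delta\max(E,N^{2/3})$,
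\[
|\EE(t_1)-\EE(0)|\la\frac{E^2}\Lambda+T\,\frac{E^2\Lambda^2}{N^2}\lesssim N^{-\delta}E .
\]
By \eqref{eq Compare}, $E_N(u(t_1))\le2C_3^2E=E'/2$ for large $N$. By continuity, $E_N(u(t))\le E'$ on all of $[0,T]$. The first claim of Proposition \ref{prop Local} then gives $X(0,[0,T])\le C(N,E,T)$. In particular
\begin{equation}\label{eq Var}
\sum_k\norm{e^{-is_k\Delta}u(s_k)-e^{-is_{k-1}\Delta}u(s_{k-1})}_{H^{1/2}}^2\le C(N,E,T)
\end{equation}
for every finite increasing sequence $(s_k)$ in $[0,T]$.

Now let $u_0\in H^{1/2}$, and let $T^*$ be the maximal time of its solution. The smooth data $P_{\le M}u_0$, $M\ge2N$, satisfy the hypothesis of the theorem. By Proposition \ref{prop LWP}, their solutions converge to $u$ in $H^{1/2}$, locally uniformly on $[0,T^*)$. Hence the bound $E_N(u(t))\le E'$ and \eqref{eq Var} hold for $u$ on $[0,T]\cap[0,T^*)$. If $T^*\le T$, then \eqref{eq Var} shows that $u(t)$ converges in $H^{1/2}$ as $t\uparrow T^*$. Proposition \ref{prop LWP}\,{\bf (1)}, applied to the limit, extends $u$ past $T^*$. This contradiction shows that $T^*>T$.
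\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Critical}]
The inequality $\norm{f}_{L^6}^6\lesssim\norm{f}_{H^1}^2\norm{f}_{L^4}^4$ and the embedding $H^{1/2}\subset L^4$ give $E_N(u_0)\lesssim_{u_0}1+\KK_N(u_0)$. We may assume $\theta>0$. Along a sequence $N\to\infty$, Theorem \ref{thm Life} applies with $E\sim_{u_0}N^\theta$ and gives $T\gtrsim_{u_0}N^{2/3-\theta-\ee}$. This tends to infinity if $\ee$ is small. The bound on $E_N(u(t))$ implies \eqref{eq apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Main}]
Constants here may depend on $s$ and $\norm{u_0}_{H^s}$. Since $H^s\subset L^6$, we have $E_N(u_0)\lesssim N^{2-2s}$, and $2-2s<\frac23$. Fix a small $\ee>0$. Given $T_0\ge1$, apply Theorem \ref{thm Life} with $E=1+E_N(u_0)$. There is $N_1\sim T_0^{1/(2s-4/3-\ee)}$ such that $u$ exists on $[-T_0,T_0]$ and
\[
E_N(u(t))\lesssim1+\KK_N(u_0)\qquad\text{for all }N\ge N_1,\ |t|\le T_0 .
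\]
Since $\frac12<s<1$, we have $\sum_NN^{2s-2}\KK_N(u_0)\lesssim\norm{u_0}_{H^s}^2$. Therefore
\[
\norm{P_{>N_1}u(t)}_{H^s}^2\lesssim\sum_{N\ge N_1}N^{2s-2}E_N(u(t))\lesssim1 .
\]
Also $\norm{P_{\le N_1}u(t)}_{H^1}\lesssim N_1^{1-s}$. Interpolating with the conserved mass, we obtain $\norm{u(t)}_{H^r}\lesssim N_1^{r(1-s)}$ for $0\le r\le s$. The choices $r=s$ and $r=\frac12$ give the stated bounds, after renaming $\ee$.

The local $H^s$ solution agrees with $u$, since both are limits of the same smooth solutions. The $H^s$ bound and Proposition \ref{prop LWP}\,{\bf (2)} now give global well-posedness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor Rate}]
Let $A=1+\norm{u(t)}_{H^s}$, which we may assume finite. By Bernstein's inequality and the embedding $H^{2/3}\subset L^6$,
\[
E_N(u(t))\lesssim A^2N^{2-2s}+A^6N^{4-6s}.
\]
For small $\ee>0$, choose $N$ to be a large constant multiple of $A^{2/(2s-1-2\ee)}$, rounded to a dyadic number. Then $E_N(u(t))\le E:=N^{1-\ee}$, and Theorem \ref{thm Life} gives $T^*-t\ge N^{-1}$. Hence $A\gtrsim(T^*-t)^{-(s-\frac12)+\ee}$.
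\end{proof}

\end{document}
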